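\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]
  {\renewcommand{\restatedname}{#1}\begin{restatedinner}}{\end{restatedinner}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title{Derived Equivalence and the Beauville--Bogomolov Decomposition}
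\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that derived equivalent, simply connected, smooth complex projective varieties with trivial canonical bundle have Beauville--Bogomolov decompositions of the same type. We also prove that Hodge numbers are derived invariants for all products of abelian varieties, irreducible symplectic varieties, and Calabi--Yau threefolds and fourfolds.
\end{abstract}

\maketitle

\section{Introduction}
Smooth complex projective varieties with trivial canonical bundle are sorted by the holonomy of their Ricci-flat metrics. By the Beauville--Bogomolov theorem \cite{Be}, each of them has a finite \'etale cover of the form
\begin{equation}\label{BB}
Y_0\times Y_1\times\cdots\times Y_r .
\end{equation}
Here $Y_0$ is an abelian variety, possibly a point. For $i\ge1$ the factor $Y_i$, of dimension $n_i$, is simply connected and is either \emph{irreducible symplectic}, with holonomy $\mathrm{Sp}(n_i/2)$, or \emph{Calabi--Yau}, with holonomy $\mathrm{SU}(n_i)$ and $n_i\ge3$. We call a variety \emph{split} if it is itself a product of this form. Every simply connected variety with trivial canonical bundle is split.

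Now suppose that only the bounded derived category of coherent sheaves is given. Huybrechts and Nieper-Wisskirchen \cite{HN} asked whether it determines the shape of \eqref{BB}, and they proved that a Fourier--Mukai partner of an abelian variety, or of an irreducible symplectic variety, is of the same kind. Their question is closely tied to the conjecture, attributed to Kontsevich, that Hodge numbers are derived invariants, and to the corresponding conjecture for the algebra $H^*(X,\sO_X)$ \cite{Ab1}. Derived invariance is known for $h^{0,1}$ \cite{PS}, for $h^{0,2}$ \cite{Ab3}, and for all Hodge numbers in dimension at most four \cite{PS,Ab1,An}. It is known for all Hodge numbers of irreducible symplectic varieties by Taelman \cite{Ta}, whose work has been extended to further symplectic varieties in \cite{Le,Ab3}. In higher dimension, however, these results do not detect the volume form of a Calabi--Yau factor. For example, the invariance of $h^{3,0}$ for sixfolds with trivial canonical bundle is left open in \cite{Ab2}, and this is the number which separates a Calabi--Yau sixfold from a product of two threefolds.

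In this article we settle the question on the shape of \eqref{BB} for split varieties, and hence for simply connected ones, in every dimension.

\begin{thm}\label{main}
Let $X$ and $Y$ be derived equivalent varieties, and assume that $Y$ is split.
\begin{enumerate}
\item The holonomy group of $X$ is conjugate in $\mathrm{GL}_n(\bC)$ to a subgroup of the holonomy group of $Y$.
\item If $X$ is also split, then the factors of $X$ and $Y$ can be matched so that corresponding factors are of the same kind, have the same dimension, and have isomorphic Hochschild cohomology algebras.
\end{enumerate}
\end{thm}

The difficulty is that an equivalence preserves the algebra $\bigoplus H^q(X,\Ext^pT_X)$ and its total degree, but \emph{not its bigrading}. It turns a product decomposition of $Y$ into a tensor decomposition of the algebra of $X$ which has no evident geometric meaning. We show that the Mukai pairing forces the Lefschetz operator of $X$ to respect this tensor decomposition. Each tensor factor then contains a parallel polyvector field on $X$, and the vanishing of the Lefschetz operator on the top class of the factor turns out to be the Pl\"ucker relation for this field. This splits the tangent bundle of $X$.

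In Section \ref{hodge} we apply the same method to Hodge numbers. We prove Kontsevich's conjecture for every product of abelian varieties, irreducible symplectic varieties, and Calabi--Yau threefolds and fourfolds, with no hypothesis on the partner.

The question of \cite{HN} is not answered here in full. When $X$ is not split we obtain only the inclusion in Part (1). We do not treat general \'etale quotients of products, and we do not prove that corresponding factors are themselves derived equivalent.

\emph{Conventions.} Varieties are smooth, connected and projective over $\bC$, and equivalences are exact and $\bC$-linear. A variety with trivial canonical bundle is given a Ricci-flat K\"ahler metric, which exists by Yau's theorem, and on a product we use a product metric. We use freely the Bochner principle that holomorphic tensor fields are then parallel \cite{Be}. Tensor products and derivations of graded algebras follow the Koszul sign rule. The proofs of four lemmas on a single variety are collected in the appendix.

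\section{Polyvector Fields}\label{polyvector}
This section describes the two structures that we extract from a derived category: an algebra, and a sesquilinear form on it.

Let $X$ be a variety of dimension $n$ with a nowhere vanishing holomorphic $n$-form $\Omega$, and write $T$ for its holomorphic tangent bundle.

\begin{defn}
The \emph{algebra of polyvector fields} of $X$ is
$$A(X)=\bigoplus_{p,q}A^{p,q}(X),\qquad A^{p,q}(X)=H^q(X,\Ext^pT).$$
Its \emph{degree} $d$ part is $A^d(X)=\bigoplus_{p+q=d}A^{p,q}(X)$.
\end{defn}

We omit $X$ from the notation when it is understood. The algebra $A$ is the $\bar\partial$-cohomology of the smooth sections of $\Ext(T\oplus\ov{T}^*)$, and it is graded commutative. By Serre duality $A^{2n}$ is a line, and the products
$$A^d\times A^{2n-d}\to A^{2n}\qquad\text{and}\qquad A^{0,q}\times A^{0,n-q}\to A^{0,n}$$
are perfect pairings. We let $T$ act on differential forms by contraction and $\ov{T}^*$ by exterior product. This makes $H^*(X,\bC)$ a free $A$-module on the generator $\Omega$, and $a\mapsto a\Omega$ restricts to isomorphisms
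\begin{equation}\label{contract}
A^{p,q}\cong H^{n-p,q}(X).
\end{equation}

Since $c_1(X)=0$, the Mukai pairing on $H^*(X,\bC)$ is $\langle v,w\rangle=\int_Xv^\vee w$, where $v^\vee=(\sqrt{-1})^kv$ for $v\in H^k(X,\bC)$.

\begin{defn}
For $a,b\in A$ put
$$(a,b)=\frac{\langle a\Omega,\ov{b\Omega}\rangle}{\langle\Omega,\ov{\Omega}\rangle}.$$
A linear operator $D$ on $A$ is \emph{skew} if $(Da,b)=-(a,Db)$ for all $a$ and $b$.
\end{defn}

This form is sesquilinear and nondegenerate, and it does not depend on the choice of $\Omega$.

If $Y=Y_0\times\cdots\times Y_r$ is a product of varieties with trivial canonical bundle, the K\"unneth formula gives $A(Y)=\bigotimes_iA(Y_i)$. We say that $\bigotimes_iA^{d_i}(Y_i)$ has \emph{multidegree} $(d_0,\dots,d_r)$.

\begin{lem}\label{orthogonal}
Elements of $A(Y)$ of different multidegrees are orthogonal. In particular, the form is nondegenerate in each multidegree.
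\end{lem}
The proof is in the appendix.

We need the following known facts about equivalences.

\begin{thm}\label{known}
Let $\Phi\colon D^b(Y)\to D^b(X)$ be an equivalence, where $Y$ has trivial canonical bundle.
\begin{enumerate}
\item $X$ has trivial canonical bundle, and $\dim X=\dim Y$.
\item The cohomological transform $\Phi^H\colon H^*(Y,\bC)\to H^*(X,\bC)$ is an isomorphism defined over $\bQ$. It preserves the Mukai pairing and the sums $\bigoplus_{p-q=k}H^{p,q}$.
\item The algebras $A(Y)$ and $A(X)$, graded by degree, are isomorphic to the Hochschild cohomology algebras of $Y$ and $X$. There is an isomorphism of graded algebras $\phi\colon A(Y)\to A(X)$ such that $\Phi^H(av)=\phi(a)\Phi^H(v)$ for all $a\in A(Y)$ and $v\in H^*(Y,\bC)$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are in \cite[Prop.~4.1 and Section 5.2]{Hu}. Part (3) combines the compatibility of the twisted Hochschild--Kostant--Rosenberg isomorphisms with products and module structures \cite{CV,CRV} and with Fourier--Mukai transforms \cite{MS}. It is used in this form in \cite{Ta}; see also \cite{HN}.

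By Part (2), $\Phi^H$ is real and sends a volume form on $Y$ to a volume form on $X$. Therefore
\begin{equation}\label{isometry}
(\phi(a),\phi(b))=(a,b).
\end{equation}

\section{Lefschetz Operators}\label{lefschetz}
Here we recover the bigrading of $A$ from an action of $\sltwo$ and record two consequences. The three lemmas are proved in the appendix.

Keep $X$ as above, and let $\omega$ be its K\"ahler form. The map
$$\theta\colon T\to\ov{T}^*,\qquad\theta(v)=-\iota_v\omega,$$
is a parallel isomorphism. Let $\ell$ be the even derivation of $\Ext(T\oplus\ov{T}^*)$ which equals $\theta$ on $T$ and vanishes on $\ov{T}^*$. Let $h$ act on $A^{p,q}$ as multiplication by $q-p$.

\begin{lem}\label{sl2}
The map $\ell$ induces an operator $L\colon A^{p,q}\to A^{p-1,q+1}$, which corresponds under \eqref{contract} to cup product with $\omega$. The operators $L$ and $h$ are skew, and they belong to an $\sltwo$-triple $(L,h,\Lambda)$ of derivations of $A$ of degree zero.
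\end{lem}

An $\sltwo$-submodule $N\subset A^d$ is stable under $h$, so it is the direct sum of the spaces $N^{p,q}=N\cap A^{p,q}$, and $\dim N^{p,q}=\dim N^{q,p}$. The next lemma is a form of the Hodge index theorem.

\begin{lem}\label{signature}
Let $d$ be even and let $N\subset A^d$ be an $\sltwo$-submodule. The form $(\ ,\ )$ is Hermitian and nondegenerate on $N$, with signature
$$\sum_{p+q=d}(-1)^q\dim N^{p,q}.$$
\end{lem}

\begin{rem}
Signatures were applied to the derived invariance of Hodge numbers by Antieau \cite{An} and Abuaf \cite{Ab2}. We need the statement for submodules because we shall use it on one tensor factor at a time.
\end{rem}

The second consequence restricts derivations of negative degree.

\begin{lem}\label{constant}
Let $D$ be a derivation of $A$ of degree $-d$, where $d>0$. If $D\colon A^d\to A^0=\bC$ is nonzero, then $d=1$.
\end{lem}

\section{Product Structure}\label{product}
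Throughout this section $Y=Y_0\times\cdots\times Y_r$, where each $Y_i$ is a variety of dimension $n_i$ with trivial canonical bundle, and $H^1(Y_i,\sO_{Y_i})=0$ for $i\ge1$. The factors need not be simply connected or irreducible. Since $\dim A^{1,0}=\dim A^{0,1}$ by Lemma \ref{sl2}, we have
\begin{equation}\label{noA1}
A^1(Y_i)=0\qquad\text{for }i\ge1.
\end{equation}

\subsection*{Skew derivations}

\begin{prop}\label{rigid}
Every skew derivation of $A(Y)$ of degree zero preserves the multidegree.
\end{prop}
\begin{proof}
Write the derivation as $\sum_\delta D_\delta$, where $D_\delta$ shifts the multidegree by $\delta\in\bZ^{r+1}$ and the entries of $\delta$ sum to zero. Each $D_\delta$ is a derivation, and Lemma \ref{orthogonal} gives
\begin{equation}\label{adjoint}
(D_\delta a,b)=-(a,D_{-\delta}b).
\end{equation}

Suppose that $D_\delta\ne0$ for some $\delta\ne0$. The subalgebras $A(Y_i)$ generate $A(Y)$, so $D_\delta x\ne0$ for some $i$ and some $x\in A^d(Y_i)$. Multidegrees are nonnegative, hence $\delta_i$ is the only negative entry of $\delta$. By \eqref{adjoint} we also have $D_{-\delta}\ne0$, so the same argument shows that $\delta$ has only one positive entry. Thus $\delta_i=-k$ and $\delta_j=k$ for some $j\ne i$ and $k>0$, and all other entries vanish.

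The element $D_\delta x$ lies in $A^{d-k}(Y_i)\otimes A^k(Y_j)$. By Lemma \ref{orthogonal} there are $y\in A^{d-k}(Y_i)$ and $u\in A^k(Y_j)$ with $(D_\delta x,yu)\ne0$. Then $D_{-\delta}(yu)\ne0$ by \eqref{adjoint}. But $D_{-\delta}y=0$, because its degree in the $j$-th factor is negative. Hence
$$0\ne D_{-\delta}u\in A^k(Y_i).$$

Choose a basis $(e_\alpha)$ of $A^k(Y_i)$. For $z\in A(Y_j)$ we can write $D_{-\delta}z=\sum_\alpha e_\alpha\,\partial_\alpha(z)$ with $\partial_\alpha(z)\in A(Y_j)$. Each $\partial_\alpha$ is a derivation of $A(Y_j)$ of degree $-k$, and $\partial_\alpha(u)\ne0$ for some $\alpha$. Lemma \ref{constant} gives $k=1$. Then $A^1(Y_i)$ and $A^1(Y_j)$ are both nonzero, which contradicts \eqref{noA1}.
\end{proof}

\subsection*{Splitting the tangent bundle}
Now let $X$ be derived equivalent to $Y$, and let $\phi$ be as in Theorem \ref{known}. Write $A=A(X)$ and
$$A_i=\phi(A(Y_i)),\qquad\text{so that}\qquad A=A_0\otimes\cdots\otimes A_r .$$
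Bidegrees in $A$ and the operators $L$, $h$, $\Lambda$ always refer to $X$.

\begin{prop}\label{split}\hfill
\begin{enumerate}
\item Each $A_i$ is an $\sltwo$-submodule of $A$, and hence a bigraded subalgebra.
\item We have $A_i^{p,q}=0$ unless $p,q\le n_i$. The space $A_i^{n_i,0}$ is spanned by one nonzero element $\xi_i$, the space $A_i^{0,n_i}$ is spanned by $\eta_i=L^{n_i}\xi_i$, and the line $A_i^{2n_i}$ is spanned by $t_i=\xi_i\eta_i$.
\item There is a decomposition $T=T_0\oplus\cdots\oplus T_r$ into parallel holomorphic subbundles such that $T_i$ has rank $n_i$ and $\xi_i$ trivializes $\Ext^{n_i}T_i$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{isometry}, Lemma \ref{sl2} and Proposition \ref{rigid}, the operators $L$ and $h$ preserve the multidegree transported from $Y$. They therefore commute with the projection of $A$ onto $A_i$ along the remaining multidegrees. A linear map between finite-dimensional $\sltwo$-modules which commutes with $L$ and $h$ also commutes with $\Lambda$, since it is a highest weight vector of weight zero in the space of linear maps. This proves Part (1).

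The line $A_i^{2n_i}$ is now an $\sltwo$-module. It is thus killed by $L$ and has bidegree $(n_i,n_i)$. As the products $A_i^d\times A_i^{2n_i-d}\to A_i^{2n_i}$ are perfect pairings, only bidegrees with $p,q\le n_i$ occur in $A_i$. Since $n=\sum n_i$, it follows that
$$A^{n,0}=\bigotimes_iA_i^{n_i,0},\qquad A^{0,n}=\bigotimes_iA_i^{0,n_i}.$$
The left sides are lines, so all the factors are lines. The map $L^{n_i}\colon A_i^{n_i,0}\to A_i^{0,n_i}$ is bijective by Part (1). Finally $\prod t_i=\pm\prod\xi_i\prod\eta_i$ is nonzero by Serre duality, so $t_i\ne0$. This proves Part (2).

For Part (3), fix $i$ with $n_i>0$ and write $m=n_i$ and $\xi=\xi_i$. The field $\xi$ is holomorphic, hence parallel. The class $\eta_i$ is represented by $\ell^m\xi=m!\,\theta(\xi)$, where $\theta$ is extended multiplicatively to $\Ext T$. Thus $Lt_i=0$ says that the parallel section $\ell(\xi\wedge\theta(\xi))$ has zero cohomology class. Applying this section to $\Omega$ gives a parallel, and therefore harmonic, differential form with zero class. Hence
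$$\ell(\xi\wedge\theta(\xi))=0$$
at every point $x\in X$.

Let $(v_a)$ be a basis of $T_x$, and let $\iota_a$ be contraction with the $a$-th element of the dual basis. Then $\ell=\sum_a\theta(v_a)\wedge\iota_a$. Since $\theta$ is an isomorphism, the last equation is equivalent to
$$\sum_a\iota_a\xi\otimes(v_a\wedge\xi)=0\quad\text{in }\Ext^{m-1}T_x\otimes\Ext^{m+1}T_x .$$
Pairing the first factor with $\beta\in\Ext^{m-1}T_x^*$ gives $(\iota_\beta\xi)\wedge\xi=0$ for every $\beta$. These are the Pl\"ucker relations. So $\xi(x)$ is a nonzero decomposable $m$-vector, and $\xi$ trivializes the top exterior power of a parallel holomorphic subbundle $T_i$ of rank $m$. We put $T_i=0$ when $n_i=0$. The product $\prod\xi_i$ vanishes nowhere, so $T$ is the direct sum of the $T_i$.
\end{proof}

\section{Holonomy}\label{holonomy}
To treat the symplectic factors we recall three facts about an irreducible symplectic variety $Z$ of dimension $2m$, with Beauville--Bogomolov form $q_Z$.
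\begin{enumerate}
\item[(S1)] A class $\sigma\in H^2(Z,\bC)$ satisfies $\sigma^{2m}=0$ if and only if $q_Z(\sigma)=0$. This follows from the Fujiki relation \cite{Fu}.
\item[(S2)] The map $\mathrm{Sym}^mH^2(Z,\bC)\to H^{2m}(Z,\bC)$ is injective \cite{Ve,Bo}.
\item[(S3)] The group $\mathrm{Spin}(H^2(Z,\bC),q_Z)$ acts on $H^*(Z,\bC)$ by graded algebra automorphisms, extending its standard action on $H^2(Z,\bC)$ \cite{Ve,LL}.
\end{enumerate}
The symplectic form identifies $T_Z$ with $\Omega^1_Z$, and so identifies the graded algebras $A(Z)$ and $H^*(Z,\bC)$. These facts therefore apply to $A(Z)$.

Keep the notation of Proposition \ref{split}, and put
$$a_i^{p,q}=\dim A_i^{p,q},\qquad b_i^{p,q}=\dim A^{p,q}(Y_i).$$
Both arrays are symmetric in $p$ and $q$. The spaces $A_i^d\subset A^d(X)$ and $A^d(Y_i)\subset A^d(Y)$ are isometric, and each is a submodule for the $\sltwo$ of the variety in question. Comparing dimensions, and comparing signatures by Lemma \ref{signature}, we obtain
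\begin{align}
\sum_{p+q=d}a_i^{p,q}&=\sum_{p+q=d}b_i^{p,q}&&\text{for all }d,\label{sum}\\
\sum_{p+q=d}(-1)^qa_i^{p,q}&=\sum_{p+q=d}(-1)^qb_i^{p,q}&&\text{for even }d.\label{alt}
\end{align}
In particular
\begin{equation}\label{low}
a_i^{p,q}=b_i^{p,q}\qquad\text{for }p+q\le2.
\end{equation}

\begin{lem}\label{symplectic}
If $Y_i$ is irreducible symplectic, then $A_i^{2,0}$ is spanned by a nondegenerate section $\sigma_i$ of $\Ext^2T_i$.
\end{lem}
\begin{proof}
Write $n_i=2m$. By \eqref{low} the space $A_i^{2,0}$ is a line, and we let $\sigma_i$ span it. By (S2) we have $\sigma_i^m\ne0$, so $\sigma_i^m$ is a nonzero multiple of $\xi_i$. By Proposition \ref{split}(2) we have $\sigma_i^{m+1}=0$. Both statements are identities of holomorphic sections. At each point, therefore, $\sigma_i$ is a nondegenerate bivector on a subspace of dimension $2m$ whose top exterior power contains $\xi_i$. This subspace is the fiber of $T_i$.
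\end{proof}

\begin{restated}{Theorem \ref{main}}
Let $X$ and $Y$ be derived equivalent varieties, and assume that $Y$ is split.
\begin{enumerate}
\item The holonomy group of $X$ is conjugate in $\mathrm{GL}_n(\bC)$ to a subgroup of the holonomy group of $Y$.
\item If $X$ is also split, then the factors of $X$ and $Y$ can be matched so that corresponding factors are of the same kind, have the same dimension, and have isomorphic Hochschild cohomology algebras.
\end{enumerate}
\end{restated}
\begin{proof}
Apply Proposition \ref{split} to the decomposition \eqref{BB} of $Y$. The algebra $A_0$ is the exterior algebra on $A_0^1$, and $a_0^{1,0}=n_0$. Hence $\xi_0$ is a product of $n_0$ holomorphic vector fields, and these trivialize $T_0$. The holonomy group at a point $x$ fixes these fields, the $\xi_i$, and the $\sigma_i$. Thus
$$\Hol(X)\subset G=\{1\}\times G_1\times\cdots\times G_r,$$
where $G_i=\mathrm{SL}(T_{i,x})$ if $Y_i$ is Calabi--Yau and $G_i=\mathrm{Sp}(T_{i,x})$ if $Y_i$ is symplectic. Being unitary, $\Hol(X)$ lies in a maximal compact subgroup $K$ of $G$. Such a subgroup is conjugate in $\mathrm{GL}_n(\bC)$ to $\Hol(Y)$, which proves Part (1).

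Suppose that $X$ is split. Exchanging $X$ and $Y$ gives $\dim K\le\dim\Hol(X)$, and since $K$ is connected, $\Hol(X)=K$. So $T_{0,x}$ is the trivial part of the holonomy representation, and $T_{1,x},\dots,T_{r,x}$ are its nontrivial irreducible summands, no two of them isomorphic. The decomposition of $T_x$ given by the factors of $X$ has the same description. After reordering we may therefore write $X=X_0\times\cdots\times X_r$ with $T_i$ the pullback of $T_{X_i}$. The factor $X_i$ has the dimension and holonomy of $Y_i$.

It remains to compare the algebras. We prove the more precise statement
\begin{equation}\label{equal}
A_i=A(X_i)\qquad\text{inside }A(X).
\end{equation}
Let $E_j$ be the derivation of $A(X)$ which multiplies an element by its degree in the factor $A(X_j)$. By Lemma \ref{orthogonal} for $X$, the operator $\sqrt{-1}\,E_j$ is skew. By Proposition \ref{rigid} it preserves each $A_i$. Now $\xi_i\in A(X_i)$, and $L$ preserves $A(X_i)$, so $E_jt_i=0$ for $j\ne i$. If $a\in A_i$ is a homogeneous eigenvector of $E_j$, then by duality in $A_i$ there is an eigenvector $b\in A_i$ with $ab=t_i$. The two eigenvalues are nonnegative and sum to zero. Hence $E_j$ vanishes on $A_i$ for all $j\ne i$, which means that $A_i\subset A(X_i)$. Both families of subalgebras have tensor product $A(X)$, so all these inclusions are equalities.
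\end{proof}

\begin{rem}
For an \'etale quotient $Y=(Z_1\times Z_2)/\Gamma$, the algebra $A(Y)$ is the invariant part of $A(Z_1)\otimes A(Z_2)$, and in general it is not a tensor product. This is why the argument does not reach all varieties with trivial canonical bundle.
\end{rem}

\section{Hodge Numbers}\label{hodge}
We continue with the same notation. By \eqref{contract} and Proposition \ref{split}(1),
\begin{equation}\label{poly}
\sum_{p,q}h^{n-p,q}(X)\,x^py^q=\prod_i\sum_{p,q}a_i^{p,q}x^py^q,
\end{equation}
and the same formula holds for $Y$ with the numbers $b_i^{p,q}$. We can thus compare Hodge numbers one factor at a time. We say that the index $i$ is \emph{standard} if $a_i^{p,q}=b_i^{p,q}$ for all $p$ and $q$.

\begin{prop}\label{factors}\hfill
\begin{enumerate}
\item If $Y_i$ is abelian or irreducible symplectic, or if $n_i\le4$, then $i$ is standard.
\item If $n_i=5$, then $a_i^{p,q}=b_i^{p,q}$ whenever $pq=0$ or $p+q\ne5$.
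\end{enumerate}
\end{prop}
\begin{proof}
If $Y_i$ is abelian, then $A_i$ is the exterior algebra on $A_i^1$, and \eqref{low} suffices.

Next let $m=n_i\le5$. Duality in $A_i$ gives $a_i^{p,q}=a_i^{m-p,m-q}$. Moreover $H^*(X,\sO_X)=\bigotimes_jA_j^{0,*}$, and the Serre pairing on it is, up to signs, the tensor product of the pairings $A_j^{0,q}\times A_j^{0,n_j-q}\to A_j^{0,n_j}$. Each of the latter is therefore perfect, and $a_i^{0,q}=a_i^{0,m-q}$. The numbers $b_i^{p,q}$ satisfy the same two relations. Since $q\le2$ or $m-q\le2$, equation \eqref{low} gives $a_i^{0,q}=b_i^{0,q}$ for every $q$. Now \eqref{sum} for $d=3$ determines $a_i^{2,1}$, and \eqref{sum} and \eqref{alt} for $d=4$ determine $a_i^{3,1}$ and $a_i^{2,2}$. The two arrays thus agree for $p+q\le4$, and by duality for $p+q\ge2m-4$. This proves Part (2) and the case $n_i\le4$.

Finally let $Y_i$ be irreducible symplectic of dimension $2m$. As in \cite{Ta}, we read off the bigrading from multiplication by a bivector. Put
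$$T'=\bigoplus_{j\ne i}T_j,\qquad\xi'=\prod_{j\ne i}\xi_j,\qquad\eta'=\prod_{j\ne i}\eta_j,\qquad n'=n-2m.$$
The class $\xi'\eta'=\pm\prod_{j\ne i}t_j$ is killed by all elements of positive degree in the $A_j$ with $j\ne i$. So multiplication by it identifies $A_i$ with the ideal $I=A\,\xi'\eta'$, shifting bidegrees by $(n',n')$.

By Lemma \ref{symplectic}, $\sltwo$ acts $\sO_X$-linearly on $\Ext T_i$, with raising operator $\sigma_i$ and with weight $p-m$ on $\Ext^pT_i$. This gives a second action of $\sltwo$ on $A$, through the first factor of $\Ext T=\Ext T_i\otimes\Ext T'$. It commutes with multiplication by $\xi'\in H^0(X,\Ext^{n'}T')$ and by $\eta'\in H^{n'}(X,\sO_X)$, so it preserves $I$. The ideal $I$ lies in the cohomology of $\Ext T_i\otimes\Ext^{n'}T'$, so the image of $A_i^{p,q}$ has weight $p-m$. Hence
\begin{equation}\label{HL}
\sigma_i^k\colon A_i^{m-k,q}\longrightarrow A_i^{m+k,q}\quad\text{is bijective for all }k\ge0\text{ and all }q.
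\end{equation}

It follows that $A_i$ is a direct sum of bigraded cyclic $\bC[\sigma_i]$-modules, and that a summand of length $k+1$ generated in degree $d$ has its generator in bidegree $(m-k,\,d-m+k)$. The numbers $a_i^{p,q}$ are therefore determined by $A_i$ as a $\bC[\sigma_i]$-module graded by degree alone. Statement \eqref{HL} also holds for $A(Y_i)$ with its own bigrading and a generator $\sigma$ of $H^0(Y_i,\Ext^2T_{Y_i})$, so the same rule computes the $b_i^{p,q}$ from $\sigma$.

By (S1), both $\sigma$ and $\phi^{-1}(\sigma_i)$ are nonzero isotropic vectors in $A^2(Y_i)$. This quadratic space has dimension at least three, so its spin group is transitive on such vectors. By (S3) the two graded modules are isomorphic, and $i$ is standard.
\end{proof}

\begin{thm}\label{hodgethm}
Derived equivalent varieties $X$ and $Y$ have the same Hodge numbers in each of the following cases.
\begin{enumerate}
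\item $Y$ is a product of abelian varieties, irreducible symplectic varieties, and varieties of dimension at most four with trivial canonical bundle and $h^{0,1}=0$.
\item $X$ and $Y$ are split, and the Calabi--Yau factors of $Y$ have dimension at most five.
\end{enumerate}
\end{thm}
\begin{proof}
Collect the abelian factors in $Y_0$. Case (1) then follows from \eqref{poly} and Proposition \ref{factors}(1).

In Case (2) we must also treat an index $i$ with $n_i=5$. By \eqref{equal} we have $a_i^{p,q}=h^{5-p,q}(X_i)$. The identity of Libgober and Wood \cite{LW} states that a variety of dimension $m$ with $c_1=0$ satisfies
$$\sum_{p,q}(-1)^{p+q}\Bigl(\bigl(p-\tfrac m2\bigr)^2-\tfrac m{12}\Bigr)h^{p,q}=0 .$$
By Proposition \ref{factors}(2) and \eqref{sum}, the difference $a_i^{p,q}-b_i^{p,q}$ equals some integer $s$ in bidegrees $(4,1)$ and $(1,4)$, equals $-s$ in bidegrees $(3,2)$ and $(2,3)$, and vanishes otherwise. Subtracting the identities for $X_i$ and $Y_i$ gives $2s(\frac94-\frac14)=0$. So $s=0$, and $i$ is standard.
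\end{proof}

\begin{cor}
Let $X$ be derived equivalent to a split variety $Y$. Then $H^*(Y,\sO_Y)$ embeds in $H^*(X,\sO_X)$ as a graded algebra. The two algebras are isomorphic if $X$ is split, or if the Calabi--Yau factors of $Y$ have dimension at most five. In particular, the algebra $H^*(X,\sO_X)$ and all the numbers $h^{0,q}$ are derived invariants among simply connected varieties with trivial canonical bundle.
\end{cor}
\begin{proof}
The Bochner principle and the isomorphism $\theta$ identify $H^*(X,\sO_X)$ with the algebra of holonomy invariants in $\Ext T_x$, and likewise for $Y$. Theorem \ref{main} then gives the embedding, and gives an isomorphism when $X$ is split. In the other case the two algebras have the same dimension by Proposition \ref{factors}.
\end{proof}

\begin{ex}
Let $Y$ be a product of two Calabi--Yau threefolds. Every Fourier--Mukai partner $X$ of $Y$ has holonomy contained in $\mathrm{SU}(3)\times\mathrm{SU}(3)$, and it has the Hodge numbers of $Y$. In particular $h^{3,0}(X)=2$.

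The partner need not be split. Schnell \cite{Sch} gives a simply connected Calabi--Yau threefold $Z$ which is derived equivalent to a threefold $Z'$ with fundamental group $(\bZ/8\bZ)^2$. Then $Z'\times Z$ is a partner of $Z\times Z$, and it is not split, since a split variety has torsion-free fundamental group.
\end{ex}

\section{Appendix}
We now prove the lemmas stated in Sections \ref{polyvector} and \ref{lefschetz}.

\begin{restated}{Lemma \ref{orthogonal}}
Elements of $A(Y)$ of different multidegrees are orthogonal. In particular, the form is nondegenerate in each multidegree.
\end{restated}
\begin{proof}
Take $\Omega$ to be the product of volume forms on the factors, and let $n_i=\dim Y_i$. If $a$ has multidegree $(d_i)$, then by \eqref{contract} the class $a\Omega$ is a sum of products of classes of types $(P_i,Q_i)$ on the $Y_i$, where $P_i-Q_i=n_i-d_i$. Write $(P_i',Q_i')$ for the corresponding types of an element $b$ of multidegree $(d_i')$. A term of $\langle a\Omega,\ov{b\Omega}\rangle$ vanishes unless $P_i+Q_i'=Q_i+P_i'=n_i$ for all $i$, and these equations force $d_i=d_i'$.
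\end{proof}

\begin{restated}{Lemma \ref{sl2}}
The map $\ell$ induces an operator $L\colon A^{p,q}\to A^{p-1,q+1}$, which corresponds under \eqref{contract} to cup product with $\omega$. The operators $L$ and $h$ are skew, and they belong to an $\sltwo$-triple $(L,h,\Lambda)$ of derivations of $A$ of degree zero.
\end{restated}
\begin{proof}
Let $a$ be a section of $\Ext(T\oplus\ov{T}^*)$, viewed as an operator on forms. Its commutator with exterior product by $\omega$ is $[\omega,a]=\ell a$, since both sides are derivations in $a$ and they agree on $T$ and on $\ov{T}^*$. As $\omega\wedge\Omega=0$, we obtain
$$\omega\wedge a\Omega=(\ell a)\Omega .$$
Thus $\ell$ commutes with $\bar\partial$, and the induced derivation $L$ corresponds to cup product with $\omega$.

The operator $h$ is a derivation because $A$ is bigraded, and it corresponds to multiplication by $k-n$ on $H^k(X,\bC)$. The hard Lefschetz theorem provides $\Lambda$, which has bidegree $(1,-1)$ on $A$. The multiplication map $A\otimes A\to A$ commutes with $L$ and $h$, so it is a highest weight vector of weight zero in a finite-dimensional $\sltwo$-module. It therefore commutes with $\Lambda$, which says that $\Lambda$ is a derivation.

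Finally, $L$ is skew because $\omega$ is real and $(\omega v)^\vee=-\omega v^\vee$. The operator $h$ is skew because $H^k$ pairs only with $H^{2n-k}$.
\end{proof}

\begin{restated}{Lemma \ref{signature}}
Let $d$ be even and let $N\subset A^d$ be an $\sltwo$-submodule. The form $(\ ,\ )$ is Hermitian and nondegenerate on $N$, with signature $\sum_{p+q=d}(-1)^q\dim N^{p,q}$.
\end{restated}
\begin{proof}
For $v\in H^k$ and $w\in H^{2n-k}$ we have $\ov{\langle v,\bar w\rangle}=(-1)^{k-n}\langle w,\bar v\rangle$. The classes in $A^d\Omega$, and $\Omega$ itself, have degree $k\equiv n\pmod2$. So the form is Hermitian on $A^d$.

The Lefschetz decomposition restricts to the submodule $N\Omega$, and the Hodge--Riemann relations show that the form is nondegenerate there. Write $d=2e$ and $\nu_q=\dim N^{d-q,q}$, with $\nu_{-1}=0$. Since $h$ is skew, $N^{p,q}$ pairs only with $N^{q,p}$. The summands with $p\ne q$ thus contribute nothing to the signature.

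The space $N^{e,e}\Omega\subset H^{n-e,e}(X)$ is the orthogonal sum of the spaces $\omega^jP_j$ for $0\le j\le e$, where $P_j$ is the primitive part of $N^{e+j,e-j}\Omega$. We have $\dim P_j=\nu_{e-j}-\nu_{e-j-1}$. For $0\ne v\in\omega^jP_j$ the Hodge--Riemann relations say that
$$(\sqrt{-1})^{\,n-2e}(-1)^{n(n-1)/2+j}\int_Xv\bar v>0 .$$
Dividing by the same inequality for $\Omega$, where $e=j=0$, we find that the form is definite of sign $(-1)^{e-j}$ on this summand. The signature is therefore
$$\sum_{q=0}^{e}(-1)^q(\nu_q-\nu_{q-1})=(-1)^e\nu_e+2\sum_{q<e}(-1)^q\nu_q=\sum_{q=0}^{d}(-1)^q\nu_q,$$
where the last step uses $\nu_q=\nu_{d-q}$.
\end{proof}

\begin{restated}{Lemma \ref{constant}}
Let $D$ be a derivation of $A$ of degree $-d$, where $d>0$. If $D\colon A^d\to A^0=\bC$ is nonzero, then $d=1$.
\end{restated}
\begin{proof}
Let $W\subset(A^d)^*$ be the space of restrictions to $A^d$ of derivations of degree $-d$. If $S$ is one of $L$, $h$, $\Lambda$, then $[S,D]$ is again such a derivation, and its restriction to $A^d$ is $-D\circ S$. So $W$ is an $\sltwo$-submodule of $(A^d)^*$, and it is nonzero by hypothesis.

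A nonzero weight vector of $W$ is supported on a single $A^{p,q}$. The bihomogeneous components of a derivation are derivations, so this vector is the restriction of a derivation $D'$ of bidegree $(-p,-q)$. Choose $u\in A^{p,q}$ with $D'u=1$, and let $\xi$ span $A^{n,0}$. If $p>0$ then $u\xi=0$, and if $q>0$ then $D'\xi=0$. If both held, we would have
$$0=D'(u\xi)=\xi\pm u\,D'\xi=\xi,$$
which is false. Hence $p=0$ or $q=0$, and every weight of $W$ is $d$ or $-d$. A finite-dimensional $\sltwo$-module with one of these weights also has the weight $d-2$. So $d-2=-d$, that is, $d=1$.
\end{proof}

\end{document}
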